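\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof in the exponential case]{Pseudo-Abelian integrals: a short proof in the generic exponential case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_0=P_1^{a_1}\cdots P_k^{a_k}e^{R/Q}$ be a generalized Darboux first integral whose real cycles accumulate on a generic polycycle. Bobie\'nski, Marde\v{s}i\'c and Novikov proved that the number of zeros of the associated pseudo-Abelian integrals stays bounded when the exponential factor is unfolded.

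We give a short proof of their theorem, in both its polynomial and its analytic form. Near a vertex the integral is a convolution along a one-dimensional flow, and one formula gives both its analytic continuation and its variation. The Petrov trick is then applied using only a growth estimate. No complex cycles, compensators or asymptotic expansions are needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

Varchenko \cite{V} and Khovanskii \cite{Kh} proved that the number of isolated zeros of an Abelian integral is bounded in terms of the degrees of the data. Perturbations of Darboux integrable systems lead to pseudo-Abelian integrals, and for these the first goal is a bound which is locally uniform in the parameters. Novikov \cite{N} and Bobie\'nski and Marde\v{s}i\'c \cite{BM} obtained such a bound in the generic case, and several degenerate cases are studied in \cite{B,BMN2,Br}. In \cite{BMN} Bobie\'nski, Marde\v{s}i\'c and Novikov treated the unfolding of a first integral with an exponential factor. The purpose of this paper is to give a simpler proof of their result.

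Let $P_i,Q,R$ be real polynomials in two variables, let $a_i\in\R$, and put
\begin{equation}\label{eq:H0}
H_0=P_1^{a_1}\cdots P_k^{a_k}e^{R/Q},\qquad \theta_0=d\log H_0 .
\end{equation}
Let $\Omega$ be a bounded component of $\{QP_1\cdots P_k\neq0\}\subset\R^2$ whose boundary is a polycycle $D$. Signs are chosen so that $Q,P_i>0$ in $\Omega$. Suppose that $\Omega$ contains a nest of cycles $\gamma_0(h)\subset\{H_0=h\}$ tending to $D$ as $h\to0$.

\begin{definition}\label{def:generic}
The form $\theta_0$ is \emph{generic} if near $D$
\begin{enumerate}
\item the curves $\{P_i=0\}$ and $\{Q=0\}$ are smooth and reduced;
\item they cross transversally, and in particular no three of them meet;
\item $R\ne0$ on $\{Q=0\}$, and $a_i\ne0$ whenever $\{P_i=0\}$ meets $D$.
\end{enumerate}
\end{definition}

These are the standing assumptions of \cite[Section 1]{BMN}. Under them each \emph{vertex} of $D$, that is, each point of $D$ lying on two of the curves, is a saddle or a saddle-node. The exponential factor is unfolded by
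\begin{equation}\label{eq:family}
H_{\epsilon,\alpha}=P_1^{a_1}\cdots P_k^{a_k}\,Q^{\alpha-1/\epsilon}(Q+\epsilon R)^{1/\epsilon},
\end{equation}
understood as a limit for $\epsilon=0$. Let $\gamma_{\epsilon,\alpha}(h)\subset\{H_{\epsilon,\alpha}=h\}$, $0<h<b(\epsilon,\alpha)$, be the maximal nest of cycles which continues $\gamma_0$. Its outer boundary is a polycycle close to $D$. For a polynomial one-form $\eta$ put
\[
I_{\epsilon,\alpha}(h)=\int_{\gamma_{\epsilon,\alpha}(h)}\frac{\eta}{M},\qquad M=Q(Q+\epsilon R)P_1\cdots P_k .
\]

\begin{theorem}[{\cite[Theorem 1]{BMN}}]\label{thm:poly}
Let $\theta_0$ be generic. For every $n$ there are $\epsilon_0>0$ and $N$ such that $I_{\epsilon,\alpha}$ has at most $N$ isolated zeros in $(0,b(\epsilon,\alpha))$ whenever $|\epsilon|,|\alpha|<\epsilon_0$ and $\deg\eta\le n$.
\end{theorem}

The difficulty lies near $h=0$, where the result is of an analytic nature. Let now $P_i,Q,R$ be real analytic in an annular neighborhood of a polycycle $D\subset\{QP_1\cdots P_k=0\}$, and let
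\[
\theta_0=d\Big(\frac RQ\Big)+\sum_i a_i\frac{dP_i}{P_i}+\theta'
\]
be generic, with $\theta'$ closed and analytic. For $\mu\in(\R^m,0)$ let $\theta_\mu$ be closed meromorphic one-forms deforming $\theta_0$, let $\eta_\mu$ be one-forms, and let
\[
M_\mu=Q_{1,\mu}Q_{2,\mu}P_{1,\mu}\cdots P_{k,\mu},\qquad Q_{1,0}=Q_{2,0}=Q,\quad P_{i,0}=P_i .
\]
Assume that the factors of $M_\mu$ and the forms $M_\mu\theta_\mu$ and $\eta_\mu$ are real analytic jointly in the point and in $\mu$. Put $H_\mu=\exp\int\theta_\mu$, with the constant of integration analytic in $\mu$. Assume finally that there is a continuous family of nests of cycles $\gamma_\mu(h)\subset\{H_\mu=h,\ M_\mu\ne0\}$ which accumulate, as $h\to0$, on polycycles $D_\mu$ deforming $D$. Since the cycles with $h<h_1$ lie between $\gamma_\mu(h_1)$ and $D_\mu$, we have
\begin{equation}\label{eq:conv}
\gamma_\mu(h)\to D\quad\text{as}\quad(h,\mu)\to(0,0).
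\end{equation}

\begin{theorem}[{\cite[Theorem 2]{BMN}}]\label{thm:an}
There are $r>0$ and $N$ such that, for all sufficiently small $\mu$, the integral
\[
I_\mu(h)=\int_{\gamma_\mu(h)}\frac{\eta_\mu}{M_\mu}
\]
has at most $N$ isolated zeros in $(0,r)$.
\end{theorem}

\begin{example}\label{ex}
The family \eqref{eq:family} is of this type, because
\[
d\log H_{\epsilon,\alpha}=\sum_i a_i\frac{dP_i}{P_i}+\alpha\frac{dQ}{Q}+\frac{Q\,dR-R\,dQ}{Q(Q+\epsilon R)} .
\]
\end{example}

\section{Plan of the proof}

We keep the outline of \cite{BM,N,BMN}: variation operators simplify the integral, and the Petrov trick \cite{P,RY} controls the number of zeros lost at each step. The simplification lies in how these two steps are carried out.

We use the variable $t=-\log h$ and write $I(t)=I_\mu(e^{-t})$. Functions of $(t,\mu)$ are considered for large $t$ and small $\mu$, and this domain may be shrunk finitely many times. The parameter $\mu$ is usually omitted from the notation. Constants denoted by $C$ do not depend on it.

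\subsection{Analytic continuation}
Only half-strips will be needed.

\begin{definition}
A real function $F(t,\mu)$ is \emph{moderate} if for every $L>0$ there are $T,C,\rho>0$ such that $F$ extends analytically to
\[
\{\re t>T,\ |\im t|<L\}\times\{|\mu|<\rho\},
\]
and the extension is holomorphic in $t$ and satisfies $|F|\le Ce^{C\re t}$.
\end{definition}

For a positive analytic function $\lambda=\lambda(\mu)$ define the variation
\[
\Var_\lambda F(t)=\frac{F(t+i\pi\lambda)-F(t-i\pi\lambda)}{2i}.
\]
These operators are linear, preserve moderate functions and commute. For real $t$ we have $\Var_\lambda F(t)=\im F(t+i\pi\lambda)$.

\subsection{The variation relation}
The point where the cycle meets a transversal to $D$ moves according to an autonomous differential equation. This suggests the following class of functions.

\begin{definition}
A \emph{transversal coordinate} is a real analytic function $X(t,\mu)$ such that
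\[
\frac{\partial X}{\partial t}=-v(X,\mu)<0,\qquad X\to0\ \text{ as }\ (t,\mu)\to(+\infty,0),
\]
for some real analytic germ $v(x,\mu)$ at the origin with $v(0,0)=0$. A function is \emph{elementary} if it is a finite sum of terms $g(X,\mu)/v(X,\mu)$, where $X$ is a transversal coordinate and $g$ is a real analytic germ at the origin. Each term has its own $X$, $v$ and $g$.
\end{definition}

The next statement is the counterpart of \cite[Theorem 3]{BMN}.

\begin{theorem}\label{thm:var}
The integral $I$ is moderate. There are positive analytic functions $\lambda_1(\mu),\dots,\lambda_l(\mu)$, one for each vertex of $D$, such that $\Var_{\lambda_1}\cdots\Var_{\lambda_l}I$ is elementary.
\end{theorem}

In \cite{BMN} the variation is found by transporting the cycle to complex leaves, pushing it away from the weak manifolds, and studying a generalized compensator. Here it is read off from formula \eqref{eq:key} below.

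\subsection{Counting zeros: the Petrov trick}
We say that $F(t,\mu)$ has \emph{boundedly many zeros} if there are $T$ and $N$ such that $F(\cdot,\mu)$ has at most $N$ isolated zeros in $(T,+\infty)$ for all small $\mu$.

\begin{proposition}\label{prop:elem}
An elementary function has boundedly many zeros.
\end{proposition}

\begin{proposition}\label{prop:petrov}
If $F$ is moderate and $\Var_\lambda F$ has boundedly many zeros, then so has $F$.
\end{proposition}

In \cite{BMN} the increment of the argument near $h=0$ is controlled by a leading asymptotic term, which is obtained by solving difference equations. Proposition \ref{prop:petrov} requires no such term. Its proof uses instead the averaging of $\log|F|$ familiar from Jensen's formula and Littlewood's lemma \cite[Chapter III]{T}.

We quote two general results. A set or function is \emph{subanalytic} (globally) if it can be defined by a first-order formula over the ordered field $\R$ using analytic functions restricted to compact boxes. It is \emph{definable} if the unrestricted exponential function is also allowed.
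\begin{itemize}
\item[(A)] In a definable family of sets the number of connected components is bounded. The connected components of the sets of a subanalytic family form a subanalytic family. See \cite{DM} and \cite[Chapter 3]{D}.
\item[(B)] If $f(p,u)$ is subanalytic and is integrable in $p$ for each $u$, then $\int f(p,u)\,dp$ is a polynomial in subanalytic functions of $u$ and their logarithms, and so is definable. See \cite{CLR} or \cite[Theorem 1.3]{CM}.
\end{itemize}
Statement (A) does the work for which \cite{BMN} quotes the theorems of Gabrielov and Khovanskii. Statement (B) is used only for cycles far from $D$, where \cite{BMN} quotes the Varchenko--Khovanskii theorem.

\section{Cutting the cycle near the polycycle}\label{sec:cut}

\subsection{Separation of variables}
Regular points, saddles and saddle-nodes are all handled by the flow-box theorem.

\begin{lemma}\label{lem:chart}
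Near each $p\in D$ there are coordinates $(x,y)$, analytic also in $\mu$ and centered at $p$ for $\mu=0$, in which
\begin{align}
\theta&=\frac{dx}{v(x)}, & \frac\eta M&=\frac{A\,dx+B\,dy}{v(x)} &&\text{if $p$ is not a vertex,}\label{eq:edge}\\
\theta&=\frac{dx}{v(x)}+\lambda\frac{dy}{y}, & \frac\eta M&=\frac{A\,dx+B\,dy}{y\,v(x)} &&\text{if $p$ is a vertex.}\label{eq:vertex}
\end{align}
Here $v(x,\mu)$, $\lambda(\mu)$, $A(x,y,\mu)$, $B(x,y,\mu)$ are real analytic and $v(0,0)=0$.
\end{lemma}

\begin{proof}
Suppose that $p$ is not a vertex. The value of $M_0\theta_0$ at $p$ is a nonzero multiple of $a_i\,dP_i$ or of $R\,dQ$, according to the curve through $p$, so it does not vanish. The flow-box theorem with parameters gives $M\theta=u\,dx$ with $u$ a unit. Thus $\theta=dx/v$, where $v=M/u$. The equation $d\theta=0$ says that $v$ depends only on $x$ and $\mu$. This gives \eqref{eq:edge}.

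At a vertex one of the two curves is some $\{P_i=0\}$. Put $y=P_{i,\mu}$. The closed form $\theta$ has a simple pole along $\{y=0\}$. Hence its residue $\lambda(\mu)$ is constant along this curve, and $\tilde\theta=\theta-\lambda\,dy/y$ has no pole along it. The residue is analytic in $\mu$, since it can be computed at a point away from the second curve. With $\tilde M=M/y$, the form $\tilde M\tilde\theta$ is therefore analytic. For $\mu=0$ its value at $p$ is a nonzero multiple of $a_j\,dP_j$ or of $R\,dQ$, according to the second curve, so it is independent of $dy$. The preceding argument, applied to $\tilde\theta$ and $\tilde M$, gives \eqref{eq:vertex}.
\end{proof}

The functions $Q$ and $P_i$ have constant signs on the nest $\gamma_0$. So we can choose the signs of the coordinates in such a way that this nest lies in $\{x>0\}$ in a chart \eqref{eq:edge}, and in $\{x,y>0\}$ in a chart \eqref{eq:vertex}. Locally $D$ is the boundary of this set. Since $H_0$ tends to $0$ at $D$, we have $v(x,0)>0$ for small $x>0$, and $\lambda>0$.

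As in \cite{N}, we cut the cycle into arcs. At each vertex fix $\delta>0$ so small that $v(\delta,0)>0$, and that the chart and $v,v',A,B$ are holomorphic and bounded for $|x|,|y|<2\delta$ and small $\mu$. Draw the transversals $\{x=\delta\}$ and $\{y=\delta\}$ to $D$. By compactness, finitely many further analytic transversals cut the rest of $D$ into arcs, each lying in one chart \eqref{eq:edge}. By \eqref{eq:conv}, for large $t$ and small $\mu$ the cycle $\gamma_\mu(e^{-t})$ crosses each transversal close to $D$. It does so only once, being a closed orbit of a planar vector field. Hence $I$ is the sum, with fixed signs, of the integrals over the arcs between consecutive transversals.

\subsection{Arcs along the edges}
In a chart \eqref{eq:edge} the two transversals are analytic graphs $y=y_\pm(x)$, and the arc is the segment of a line $x=X(t)$ between them. The function $X$ is analytic by the implicit function theorem, and differentiating $\log H=-t$ gives $\dot X=-v(X)$. The function $v(X)$ has no zeros, since $M\ne0$ on the cycles. It is positive for $\mu=0$, hence for all small $\mu$. Finally $X\to0$ by \eqref{eq:conv}. So $X$ is a transversal coordinate, and the integral over the arc is the elementary function
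\[
\frac{g(X(t))}{v(X(t))},\qquad g(x)=\int_{y_-(x)}^{y_+(x)}B(x,y)\,dy .
\]

\subsection{Arcs near the vertices}
In a chart \eqref{eq:vertex} the restriction of $\theta$ to $\{x=\delta\}$ is $\lambda\,dy/y$. So the cycle crosses this transversal at $y=\delta e^{(c-t)/\lambda}$, for some analytic $c=c(\mu)$. Let $X(s)$ be the solution of $\dot X=-v(X)$ with $X(c)=\delta$. The form $\theta$ vanishes on the curve
\begin{equation}\label{eq:arc}
s\mapsto\big(X(s),\ \delta e^{(s-t)/\lambda}\big),\qquad c\le s\le t,
\end{equation}
which therefore runs along the cycle. Since $v(\delta)>0$, the function $v(X)$ stays positive and $X$ decreases. By \eqref{eq:conv}, $X$ cannot reach $-\delta$. Thus $X(s)$ is defined, with $|X(s)|\le\delta$, for all $s\ge c$, and \eqref{eq:arc} is the whole arc. Its endpoint is $(X(t),\delta)$, so \eqref{eq:conv} also shows that $X$ is a transversal coordinate.

On \eqref{eq:arc} we have $dx=-v\,ds$ and $dy=y\,ds/\lambda$. Hence the integral over the arc is
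\begin{equation}\label{eq:J}
J(t)=\int_c^t\frac{f\big(X(s),\delta e^{(s-t)/\lambda}\big)}{v(X(s))}\,ds,\qquad f=\frac B\lambda-\frac{vA}{y}.
\end{equation}
Note that $yf$ is holomorphic and bounded for $|x|,|y|<2\delta$.

\section{Proof of Theorem \ref{thm:var}}

Let $X$ be a transversal coordinate, and let $\varphi^z(x)$ be the flow of $\dot x=-v(x)$ in complex time $z$. For $\mu=0$ the point $x=0$ is an equilibrium. Hence, for $z$ in any prescribed disc, $\varphi^z(x)$ is defined and holomorphic in $(z,x,\mu)$ when $(x,\mu)$ is small, and it tends to $0$ uniformly as $(x,\mu)\to0$. A flow preserves its own vector field, so
\begin{equation}\label{eq:flow}
v(\varphi^z(x))=v(x)\,\partial_x\varphi^z(x),\qquad \partial_x\varphi^z(x)\ne0 .
\end{equation}
Moreover $\frac{d}{dt}\log v(X)=-v'(X)$ is bounded, so for real $t$
\begin{equation}\label{eq:growth}
1/v(X(t))\le Ce^{Ct}.
\end{equation}
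For the function $X$ in \eqref{eq:J} this holds for all $t\ge c$. Below, $\Pi$ denotes a rectangle $\{|\re z|<\kappa,\ |\im z|<L\}$, where $L$ is arbitrary and $\kappa>0$ is small.

\begin{lemma}\label{lem:elem}
An elementary function is moderate, and all its variations are elementary.
\end{lemma}

\begin{proof}
It suffices to consider $E=g(X)/v(X)$. For large real $t$ and small real $z$ we have $X(t+z)=\varphi^z(X(t))$. By \eqref{eq:flow},
\[
E(t+z)=\frac{G(X(t),z)}{v(X(t))},\qquad G(x,z)=\frac{g(\varphi^z(x))}{\partial_x\varphi^z(x)} .
\]
The function $G$ is holomorphic and bounded for $z\in\Pi$ and small $(x,\mu)$. So the formula continues $E$ to $t+\Pi$ for every large real $t$. These continuations agree on overlaps, because they agree on the real axis. With \eqref{eq:growth} this shows that $E$ is moderate. Taking $z=i\pi\lambda$ gives $\Var_\lambda E=\tilde g(X)/v(X)$, where $\tilde g(x)=\im G(x,i\pi\lambda)$ is real analytic in $(x,\mu)$.
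\end{proof}

\begin{lemma}\label{lem:J}
The function $J$ in \eqref{eq:J} is moderate. Its variation $\Var_\lambda J$, with the same $\lambda$ as in \eqref{eq:J}, is elementary.
\end{lemma}

\begin{proof}
Let $t$ be large and real and $z$ small and real. Split the integral $J(t+z)$ at $s=t$, and put $s=t+w$ in the second part. By \eqref{eq:flow},
\begin{equation}\label{eq:key}
J(t+z)=\int_c^t\frac{f\big(X(s),\delta e^{(s-t-z)/\lambda}\big)}{v(X(s))}\,ds+\frac{G(X(t),z)}{v(X(t))},
\end{equation}
where now
\[
G(x,z)=\int_0^z\frac{f\big(\varphi^w(x),\delta e^{(w-z)/\lambda}\big)}{\partial_x\varphi^w(x)}\,dw
\]
is an integral along the segment $[0,z]$. Choose $\kappa$ so that $e^{\kappa/\lambda}<2$, and let $z$ range over $\Pi$. In the definition of $G$ the second argument of $f$ has modulus between $\delta/2$ and $2\delta$. So $G$ is holomorphic and bounded for $z\in\Pi$ and small $(x,\mu)$. In the first term of \eqref{eq:key} that modulus lies between $\frac\delta2e^{(c-t)/\lambda}$ and $2\delta$. So this term is holomorphic in $z\in\Pi$ and analytic in $\mu$. By \eqref{eq:growth} and the boundedness of $yf$, both terms are at most $Ce^{Ct}$ in modulus. As in Lemma \ref{lem:elem}, it follows that $J$ is moderate.

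The first term of \eqref{eq:key} depends on $z$ only through $e^{-z/\lambda}$, so it takes the same value at $z=i\pi\lambda$ and $z=-i\pi\lambda$. Hence $\Var_\lambda J=\tilde g(X)/v(X)$, again with $\tilde g(x)=\im G(x,i\pi\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
By Section \ref{sec:cut}, $I=E\pm J_1\pm\dots\pm J_l$, where $E$ is elementary and $J_j$ has the form \eqref{eq:J} with $\lambda=\lambda_j$. All these terms are moderate. Since variations commute, we may apply $\Var_{\lambda_j}$ to $J_j$ first. The result is elementary by Lemma \ref{lem:J}. By Lemma \ref{lem:elem} it stays elementary under the remaining variations, and $E$ stays elementary under all of them.
\end{proof}

\section{Proof of Theorems \ref{thm:an} and \ref{thm:poly}}

\begin{proof}[Proof of Proposition \ref{prop:elem}]
By (A), it is enough to show that a transversal coordinate $X(t,\mu)$ is definable for $t\ge T$ and small $\mu$, where $T$ is large.

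By the Weierstrass preparation and division theorems, $1/v$ is the sum of an analytic germ and a rational function of $x$ with coefficients analytic in $\mu$. Consider $\int_x^{x'}d\xi/v(\xi)$ over a segment near $0$ on which $v>0$. Partial fractions express it, by one of finitely many formulas, through restricted analytic functions, semialgebraic functions, $\log$ and $\arctan$. So it is a definable function of $(x,x',\mu)$. Now $X(T)$ is analytic in $\mu$, and $X(t)$ is the only $x\le X(T)$ such that
\[
v>0\ \text{ on }\ [x,X(T)]\qquad\text{and}\qquad\int_x^{X(T)}\frac{d\xi}{v(\xi)}=t-T .
\]
Hence $X$ is definable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:an}]
By Theorem \ref{thm:var} and Proposition \ref{prop:elem}, the function $\Var_{\lambda_1}\cdots\Var_{\lambda_l}I$ has boundedly many zeros. Proposition \ref{prop:petrov}, which is proved in the next section, removes the $l$ variations one at a time. So $I$ has boundedly many zeros, and we take $r=e^{-T}$.
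\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $\mu$ consist of $\epsilon$, $\alpha$ and the coefficients of $\eta$. The integral is linear in $\eta$, so these coefficients may be assumed small. By Example \ref{ex} and Theorem \ref{thm:an}, the number of isolated zeros in some interval $(0,r)$ is bounded. We may assume that $r<b(0,0)$.

Let $K\subset\Omega$ be the closed disc bounded by $\gamma_0(r/4)$. On $K$ the function $H_\mu$ and the form $\eta/M$ are analytic, jointly with small $\mu$. For $h>r/2$ let $K_\mu(h)$ be the connected component of $K\cap\{H_\mu<h\}$ which contains $\partial K$. By (A) these sets form a subanalytic family. If $r/2<h<b(\epsilon,\alpha)$, then $K_\mu(h)$ is the annulus between $\partial K$ and $\gamma_\mu(h)$. With both curves oriented counterclockwise, the Stokes formula gives
\[
I_\mu(h)=\int_{\partial K}\frac\eta M-\iint_{K_\mu(h)}d\Big(\frac\eta M\Big).
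\]
By (B) the right-hand side is a definable function of $(h,\mu)$ for $h>r/2$. So (A) bounds the number of isolated zeros in $(r/2,b(\epsilon,\alpha))$.
\end{proof}

\begin{remark}
The order of the pole along $\{Q=0\}$ plays no role. For any integer $q\ge1$ the same proof gives Theorem \ref{thm:an} with $R/Q^q$ in place of $R/Q$, and with any analytic deformation of $Q^{q+1}$ in place of $Q_{1,\mu}Q_{2,\mu}$.
\end{remark}

\section{Proof of Proposition \ref{prop:petrov}}

Take $T$ large and $\mu$ in a small closed ball. Then $F$ is holomorphic near the half-strip
\[
S=\{\re t\ge T,\ |\im t|\le\pi\lambda\}
\]
and satisfies $|F|\le Ce^{C\re t}$ there. On the horizontal sides of $S$ we have $\im F(t)=\pm(\Var_\lambda F)(\re t)$, and the hypothesis applies. On the vertical side $\im F$ is an analytic function of $(\im t,\mu)$ on a compact set, and (A) applies. So there is a number $\nu$, independent of $\mu$, such that on each of the three sides $\im F$ either vanishes identically or has at most $\nu$ zeros.

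Fix $\mu$. If $F\equiv0$, it has no isolated zeros, so suppose that $F\not\equiv0$. Call $\tau>T$ \emph{regular} if $F$ has no zeros on $S\cap\{\re t=\tau\}$. A bounded interval contains only finitely many other values of $\tau$. For regular $\tau$ let $Z(\tau)$ be the number of zeros of $F$ in the interior of the rectangle $S\cap\{\re t\le\tau\}$. We compute it by the argument principle, passing around any zeros on the boundary along small circular arcs inside the rectangle.

The small arcs turn clockwise around these zeros, so their contribution to the increment of $\arg F$ is negative. On an interval where $\im F\ne0$ the argument changes by at most $\pi$. On an interval where $F$ is real and nonzero it does not change. Hence the upper, lower and left sides contribute at most $\pi(\nu+1)$ each.

For the right side put
\[
\Phi(\tau)=\int_{-\pi\lambda}^{\pi\lambda}\log|F(\tau+i\sigma)|\,d\sigma .
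\]
By the Cauchy--Riemann equation $\partial_\sigma\arg F=\partial_\tau\log|F|$, this side contributes exactly $\Phi'(\tau)$. Therefore
\begin{equation}\label{eq:count}
2\pi Z(\tau)\le3\pi(\nu+1)+\Phi'(\tau)\qquad\text{for regular }\tau .
\end{equation}

The function $\Phi$ is smooth at regular values. It is continuous at the others, because near a zero $t_0$ the function $\log|F|$ is a multiple of $\log|t-t_0|$ plus a continuous function. The growth estimate gives
\[
\Phi(\tau)\le2\pi\lambda\,(C\tau+\log C).
\]
Hence $\Phi'(\tau)\le2\pi(\lambda C+1)$ for some arbitrarily large regular $\tau$, since otherwise integration would contradict this bound. Let $\tau\to+\infty$ in \eqref{eq:count} along such values. We find that $F$ has at most
\[
\tfrac32(\nu+1)+\lambda C+1
\]
zeros in the interior of $S$, and in particular in $(T,+\infty)$. This number is bounded independently of $\mu$. \qed

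\end{document}
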